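# Apollonian groups, parabolic walls, and the Goldman–Parker theorem in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Goldman–Parker theorem from ideal triangles to regular ideal configurations. These consist of any number of pairwise asymptotic complex hyperplanes, in any dimension, all of whose triangles are congruent. The reflections in such a configuration give a discrete embedding of a free product if and only if their cyclic product is not elliptic. When this product is elliptic the group is indiscrete, with exactly one exception, which lies in an arithmetic subgroup of $\mathrm{PU}(3,1)$. We also prove a discreteness theorem for arbitrary ideal configurations, and show that the ellipticity criterion fails without regularity. All calculations can be checked by hand.

## 1. Introduction

A reflection group acting on real hyperbolic space also acts on complex hyperbolic space $\mathbf{CH}^n$, where it often has new deformations. One would like to know exactly which of these are discrete and faithful. Almost all of the known sharp answers concern $\mathbf{CH}^2$. Here we give one in every dimension.

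### 1.1. The Goldman–Parker theorem

Let $\Gamma_N$ be the free product of $N$ copies of $\mathbf Z/2$. The order-two complex reflections in the sides of an ideal triangle in $\mathbf{CH}^2$ define a representation $\rho$ of $\Gamma_3$. It depends on one parameter $s$, the tangent of the angular invariant of the vertices. Let $g$ be the product of the three reflections. Goldman and Parker [GP] proved that $\rho$ is a discrete embedding when $s^2\le 35$, and Schwartz [S1] completed the classification.

**Theorem [GP], [S1].** *The representation $\rho$ is a discrete embedding for $s^2\le 125/3$ and is indiscrete for $s^2>125/3$. The element $g$ is loxodromic, parabolic or elliptic according as $s^2$ is less than, equal to or greater than $125/3$.*

### 1.2. Results and methods

An *ideal configuration* is a collection of $N\ge3$ complex hyperplanes in $\mathbf{CH}^n$ such that any two are asymptotic and no three share an ideal point. The order-two reflections $I_1,\dots,I_N$ in these hyperplanes define
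$$\rho:\Gamma_N\to \mathrm{PU}(n,1).$$
Any three of the reflections generate an ideal triangle group. We call the configuration *regular* if all these triangles have parameter $\pm s$, for one number $s\ge0$.

Every ideal triangle is regular. For $N=4$ and $s=0$ we get the classical Apollonian group, generated by the inversions in four mutually tangent circles.

For each $N$ the regular configurations form a one-parameter family in $\mathbf{CH}^{N-1}$ (Lemma 3.1). The parameter ranges over $[0,\infty)$ if $N=3,4$, and over $[0,\tan\frac{\pi}{N-2}]$ if $N\ge5$. The hyperplanes can be numbered so that every increasing triple has nonnegative angular invariant. With this numbering, set $g=I_1I_2\cdots I_N$.

**Main Theorem.** *For a regular ideal configuration, $\rho$ is a discrete embedding if and only if $g$ is not elliptic. This happens precisely in the following cases:*

1. *$N=3$ and $s^2\le125/3$.*
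2. *$N=4$ and $s^2\le 25/2$.*
3. *$N\ge5$.*

*If $g$ is elliptic then $\rho$ is indiscrete, unless $N=4$ and $s^2=15$. In that case $\rho$ has discrete image and $g$ has order $15$.*

The case $N=3$ is the theorem quoted above, which we do not reprove.

The next result needs no symmetry, and its constant is independent of $N$ and $n$.

**Theorem A.** *If every triangle of an ideal configuration has parameter satisfying $s^2\le5/3$, then $\rho$ is a discrete embedding.*

One might hope to remove regularity from the Main Theorem by testing all products of distinct generators. This is not possible.

**Theorem B.** *There is an ideal configuration of four hyperplanes in $\mathbf{CH}^3$ for which $\rho$ is indiscrete, although every product of three or four distinct generators is loxodromic.*

We also show that the bound $25/2$ remains valid for a two-parameter family containing the regular one (Lemma 7.1). We do not classify all irregular configurations, and we do not claim that $5/3$ is optimal.

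There are two discreteness arguments. The first attaches a Hermitian form to each triple of hyperplanes, and shows that the values of these forms grow along every reduced word. It proves Theorem A, and handles the regular configurations with $s^2\le3$.

The second handles $N=4$ and $3\le s^2\le25/2$. It is a ping-pong argument whose walls come from the parabolic element at $s^2=25/2$. These same walls serve for the whole interval, so the proof reduces to three explicit quadratic inequalities.

### 1.3. Overview

Section 2 fixes notation. In Section 3 we classify the regular configurations and treat the elliptic case. Section 4 contains the first discreteness argument. Section 5 contains the second, modulo three estimates which are verified in Section 6. In Section 7 we prove Lemma 7.1 and Theorem B.

### 1.4. Related results

Schwartz gave a second proof of the Goldman–Parker theorem in [S2], and Gongopadhyay and Pratoussevitch gave a short one in [GoP1]. Sharp results for other triangle groups, in the direction of the conjectures of [S3], include [PWX], [GoP2] and [GoP3]. All of these concern three reflections of $\mathbf{CH}^2$. Ma [M] has studied deformations of a different four-generator Coxeter group in $\mathrm{PU}(3,1)$.

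Section 5 borrows its plan from [GoP1]. There, two translates of a bisector attached to the critical element control the translations in a dihedral cusp group, and the reflections are treated separately. For the treatment of reflections by projection to a complex line, see also [LX] and [GoP3]. The use of Galois conjugation to study indiscreteness follows [S1].

## 2. Background

### 2.1. Complex hyperbolic space

See [G] for the facts in this subsection. The space $\mathbf{CH}^n$ consists of the negative lines in $\mathbf C^{n,1}$. Our Hermitian form is linear in the first variable. A complex hyperplane has a polar vector $e$ with $\langle e,e\rangle=1$, and the reflection in it is
$$X\mapsto X-2\langle X,e\rangle e .$$
Two distinct hyperplanes are disjoint in $\mathbf{CH}^n$ if and only if $|\langle e,e'\rangle|\ge1$. They are asymptotic if and only if equality holds.

An isometry is *elliptic* if it fixes a point of $\mathbf{CH}^n$. An elliptic element of a discrete group has finite order. A matrix in $\mathrm U(n,1)$ with $n+1$ distinct eigenvalues on the unit circle is elliptic. A matrix whose trace has modulus greater than $n+1$ is loxodromic.

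### 2.2. Heisenberg coordinates

Write $X=(a,b,z,w)$, with $a,b,z\in\mathbf C$ and $w\in\mathbf C^{n-2}$, and take
$$\langle X,X'\rangle=z\bar z'+w\cdot\bar w'-a\bar b'-b\bar a'.$$
Negative vectors have $a,b\ne0$. The hyperplane $\{z=ma\}$ has polar vector $r(m)=(0,\bar m,1,0)$, and the reflection in it is
$$J_m(a,b,z,w)=(a,\ b-2\bar mz+2|m|^2a,\ 2ma-z,\ w).\tag{1}$$
For real $\lambda,\eta$ define the Heisenberg translation
$$T(\lambda,\eta)(a,b,z,w)=\big(a,\ b+\lambda z+(\tfrac12\lambda^2+i\eta)a,\ z+\lambda a,\ w\big).\tag{2}$$
The map $T:\mathbf R^2\to \mathrm U(n,1)$ is a homomorphism. There are similar translations in the $w$ variable.

### 2.3. Vertices and angular invariants

Let $e_1,\dots,e_N$ be unit polar vectors of an ideal configuration. The *vertex*
$$v_{jk}=e_j-\langle e_j,e_k\rangle e_k$$
is a null vector orthogonal to $e_j$ and $e_k$. We regard it as defined up to a unit scalar, so that $v_{jk}=v_{kj}$. Two vertices are *adjacent* if they share exactly one index.

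Since $\langle v_{ij},e_k\rangle\neq0$ for distinct $i,j,k$, we can write
$$\langle e_i,e_j\rangle\langle e_j,e_k\rangle\langle e_k,e_i\rangle=-e^{-2i\alpha_{ijk}},\qquad |\alpha_{ijk}|<\pi/2 .$$
Direct calculation gives
$$|\langle v_{ij},e_k\rangle|=|\langle v_{ij},v_{jk}\rangle|=2\cos\alpha_{ijk},\tag{3}$$
and shows that $\alpha_{ijk}$ is the Cartan angular invariant of $(v_{ij},v_{jk},v_{ki})$. Thus this triangle has parameter $\tan\alpha_{ijk}$.

The span of the $e_j$ contains a negative vector, so it is nondegenerate. The reflections act trivially on its orthogonal complement. Our questions therefore depend only on the Gram matrix of the $e_j$, and not on the ambient dimension.

## 3. The regular groups

### 3.1. Classification

Write $s=\tan\alpha$, with $0\le\alpha<\pi/2$.

**Lemma 3.1.** *The polar vectors of a regular configuration can be numbered and scaled so that*
$$\langle e_j,e_k\rangle=-e^{-2i\alpha}\qquad(j<k).\tag{4}$$
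*Such a configuration exists if and only if $(N-2)\alpha\le\pi$.*

*Proof.* Put $\omega=e^{2i\alpha}$ and scale so that $\langle e_1,e_k\rangle=-\bar\omega$ for $k>1$. By regularity, every other off-diagonal entry of the Gram matrix is $-\omega$ or $-\bar\omega$. If $\alpha=0$ then (4) holds, and the Gram matrix has eigenvalues $2,\dots,2,2-N$. This settles that case.

Suppose $\alpha>0$. Write $j\to k$ when $\langle e_j,e_k\rangle=-\bar\omega$. Suppose that $j\to k\to l\to j$. Regularity of this triangle gives $\omega^3=\omega^{\pm1}$, so $\omega=i$. The Gram matrix of $e_1,e_j,e_k,e_l$ then has eigenvalues $1\pm\sqrt3$, each twice. This is impossible in $\mathbf C^{n,1}$. Hence $\to$ is a linear order, and (4) follows.

Let $G$ be the Gram matrix given by (4), and put $d=1-t$. The formula for the determinant of a matrix which is constant above, on and below its diagonal gives
$$\det(G-t)=\frac{\omega(d+\bar\omega)^N-\bar\omega(d+\omega)^N}{\omega-\bar\omega}.$$
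So the eigenvalues occur where $\arg(d+\omega)=(2\alpha+m\pi)/N$, for $m=0,\dots,N-1$. This argument increases with $t$ and equals $\alpha$ at $t=0$. The negative eigenvalues thus correspond to the $m$ with $m\pi<(N-2)\alpha$. There is exactly one if and only if $(N-2)\alpha\le\pi$. ∎

In particular, $s^2\le3$ whenever $N\ge5$. In the rest of this section $N=4$.

### 3.2. Matrices

Use the coordinates of §2.2 with $n=3$. Define
$$K(a,b,z,w)=(b,a,w,z),\qquad e_1=(0,1,e^{-i\alpha},0),\qquad e_2=(0,1,-e^{i\alpha},0).$$
Together with $e_3=e^{2i\alpha}Ke_1$ and $e_4=e^{2i\alpha}Ke_2$, these vectors satisfy (4). Hence
$$I_1=J_{e^{-i\alpha}},\qquad I_2=J_{-e^{i\alpha}},\qquad I_3=KI_1K,\qquad I_4=KI_2K .$$
From (1),
$$A:=I_1I_2=T(\lambda,\eta),\qquad \lambda=4\cos\alpha,\quad \eta=4\sin2\alpha .\tag{5}$$
The nontrivial elements of the infinite dihedral group $H_1=\langle I_1,I_2\rangle$ are
$$A^k\quad(k\ne0),\qquad J_m\quad\text{with } m=(2k+1)\cos\alpha-i\sin\alpha\quad(k\in\mathbf Z).\tag{6}$$
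Let $H_2=\langle I_3,I_4\rangle$.

We have $g=h^2$, where
$$h=AK=\begin{pmatrix}0&1&0&0\\1&\tau&0&\lambda\\0&\lambda&0&1\\0&0&1&0\end{pmatrix},\qquad \tau=\tfrac12\lambda^2+i\eta=4(1+e^{2i\alpha}).$$
The characteristic polynomial of $h$ is
$$\chi(x)=x^4-\tau x^3-2x^2-\bar\tau x+1 .\tag{7}$$

**Lemma 3.2.** *If $s^2>25/2$, then $\chi$ has four distinct roots on the unit circle. In particular $g$ is elliptic.*

*Proof.* We have $\chi(e^{it})=-4e^{2it}E(t)$, where
$$E(t)=\sin^2t+4\cos\alpha\cos(t+\alpha).$$
Consider the points $0<\pi-2\alpha<\arccos\frac13<\pi$. The values of $E$ there are
$$4\cos^2\alpha,\qquad-4\cos^4\alpha,\qquad \frac{4(\sqrt2s-5)(\sqrt2s-1)}{9(1+s^2)},\qquad-4\cos^2\alpha .$$
The signs alternate, so $E$ has four zeros in a period. ∎

### 3.3. Indiscreteness proof

Sections 4–6, which do not use this subsection, show that $\rho$ is a discrete embedding for $s^2\le25/2$. So $g$ is not elliptic at those parameters.

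**Lemma 3.3.** *Suppose $s^2>25/2$. Then $\rho$ has discrete image if and only if $s^2=15$. In this case $g$ has order $15$.*

*Proof.* Suppose the image is discrete. By Lemma 3.2, some power of $h$ is scalar. Since $\det h=1$, the roots of $\chi$ are four distinct roots of unity. Hence $\tau$ is a nonzero cyclotomic integer.

Galois automorphisms of a cyclotomic field commute with complex conjugation. They therefore preserve the equation $(\tau-4)(\bar\tau-4)=16$. So, up to complex conjugation, each Galois conjugate of $\chi$ is the polynomial (7) for some parameter $s'\in[0,\infty)$. Its roots are again distinct roots of unity. Thus $g$ is elliptic at $s'$, which forces $s'^2>25/2$.

It follows that all conjugates of the algebraic integer
$$\tau+\bar\tau-1=\frac{16}{1+s^2}-1$$
lie in $(-1,5/27)$. Their product is an integer of modulus less than $1$, so it vanishes. Hence $s^2=15$.

Conversely, let $s^2=15$. Then $\tau=2e^{i\alpha}=(1+\sqrt{-15})/2$. By (1), the four generators have entries in $\mathbf Z[\tau]$, a discrete subring of $\mathbf C$. So the image is discrete. The product of $\chi$ and its complex conjugate polynomial is
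$$x^8-x^7+x^5-x^4+x^3-x+1,$$
the fifteenth cyclotomic polynomial. Hence $h$ and $g$ have order $15$ as matrices. Scalars of determinant one have order dividing $4$, so the order in $\mathrm{PU}(3,1)$ is also $15$. ∎

## 4. A discreteness criterion

### 4.1. The vertex condition

In this section the ideal configuration is arbitrary. We say that it satisfies the *vertex condition* if
$$|\langle u,u'\rangle|\le2\,|\langle u,v\rangle|\,|\langle u',v\rangle|\tag{8}$$
whenever $u$ and $u'$ are vertices adjacent to a vertex $v$.

**Lemma 4.1.** *If the vertex condition holds, then $\rho$ is a discrete embedding.*

For distinct indices $k,i,j$ define the Hermitian form
$$F_{kij}(X)=\frac{|\langle X,I_iv_{kj}\rangle|^2-|\langle X,v_{kj}\rangle|^2}{4\cos^2\alpha_{kij}} .$$
Lemma 4.1 follows from an inequality between these forms.

**Lemma 4.2 (the growth lemma).** *Assume the vertex condition. Let $\ell\ge1$, and let $i_0,\dots,i_\ell$ alternate between two distinct indices. Let $k$ and $k'$, possibly equal, be different from these two indices. Then for every $X$,*
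$$F_{i_{\ell-1}i_\ell k'}(I_{i_{\ell-1}}\cdots I_{i_0}X)\ \ge\ F_{ki_0i_1}(X)-2\ell\langle X,X\rangle .$$

*Proof of Lemma 4.1.* Fix $X$ with $\langle X,X\rangle=-1$. Let $\gamma=I_{j_m}\cdots I_{j_1}$ be a reduced word with $m\ge2$. Choose indices $j_0\notin\{j_1,j_2\}$ and $j_{m+1}\notin\{j_{m-1},j_m\}$.

Call $t\in\{1,\dots,m\}$ a *turn* if $j_{t-1}\ne j_{t+1}$. Both $1$ and $m$ are turns, and the letters alternate between successive turns. Applying Lemma 4.2 to each pair of successive turns gives
$$F_{j_{m-1}j_mj_{m+1}}(I_{j_m}\gamma X)\ge F_{j_0j_1j_2}(X)+2(m-1).$$
Only finitely many forms occur here. So $\gamma X$ leaves every compact set as $m\to\infty$, and $\Gamma_N$ acts properly on $\mathbf{CH}^n$. Thus $\rho$ has discrete image and finite kernel. The free product $\Gamma_N$ has no nontrivial finite normal subgroup. ∎

### 4.2. Proof of the growth lemma

Choose Heisenberg coordinates so that, up to unit scalars, $e_{i_0}=r(0)$ and $e_{i_1}=r(-1)$. The vertex $v=v_{i_0i_1}$ then satisfies $|\langle X,v\rangle|=|a|$.

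Consider curves of null vectors of the form
$$p(t)=\big(1,\ \tfrac12(t^2+|w_p|^2)+iy_p,\ t,\ w_p\big),\qquad t\in\mathbf R,$$
with $w_p\in\mathbf C^{n-2}$ and $y_p\in\mathbf R$. For real $m$ we have $J_m\,p(t)=p(2m-t)$.

The vertex $u=v_{ki_1}$ is a multiple of $p(-1)$ for one such curve $p$. The vertex $u'=v_{i_{\ell-1}k'}$ is a multiple of $q(\mu-1)$ for another such curve $q$. Here $\mu=1$ if $\ell$ is odd, and $\mu=0$ if $\ell$ is even. The two multipliers have moduli $|\langle u,v\rangle|$ and $|\langle u',v\rangle|$. So (8) says that
$$|\langle p(-1),q(\mu-1)\rangle|\le2 .\tag{9}$$

Write $F$ and $F'$ for the values of the forms on the right and left sides of the desired inequality. The element $I_{i_0}\cdots I_{i_{\ell-1}}$ carries the hyperplanes numbered $i_{\ell-1}$ and $i_\ell$ to $\{z=(\ell-1)a\}$ and $\{z=\ell a\}$. Using (3), we get
$$F=|\langle X,p(1)\rangle|^2-|\langle X,p(-1)\rangle|^2,\qquad F'=|\langle X,q(\ell+1)\rangle|^2-|\langle X,q(\ell-1)\rangle|^2 .$$

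Now change coordinates by Heisenberg translations, so that $w_q=-w_p$ and the parameter values $0,\ell$ become $-\ell/2,\ell/2$. Set $D=4|w_p|^2$ and $Y=2(y_p-y_q)$. Then (9) reads
$$|\mu+D+iY|\le4 .\tag{10}$$

We have $-\langle X,p(t)\rangle=L_p-tz+\frac12t^2a$, where
$$L_p=b-w\cdot\bar w_p+(\tfrac12|w_p|^2-iy_p)a .$$
Therefore
$$|\langle X,p(t+1)\rangle|^2-|\langle X,p(t-1)\rangle|^2=4\operatorname{Re}\Big[(t\bar a-\bar z)\big(L_p-tz+\tfrac12(t^2+1)a\big)\Big].$$
Applying this to $p$ at $t=-\ell/2$ and to $q$ at $t=\ell/2$ gives
$$F'-F=2\ell\operatorname{Re}[\bar a(L_p+L_q)]+4\operatorname{Re}[\bar z(L_p-L_q)]+4\ell|z|^2+\tfrac\ell2(\ell^2+4)|a|^2 .$$
By our normalization,
$$\operatorname{Re}[\bar a(L_p+L_q)]=|z|^2+|w|^2+\tfrac D4|a|^2-\langle X,X\rangle,\qquad L_p-L_q=-2w\cdot\bar w_p-\tfrac i2Ya .$$
Hence
$$\begin{aligned}F'-F+2\ell\langle X,X\rangle&\ge6\ell|z|^2+2\ell|w|^2+\tfrac\ell2(\ell^2+4+D)|a|^2-4\sqrt D\,|z||w|-2|Y||z||a|\\&\ge\tfrac2\ell(3\ell^2-D)|z|^2-2|Y||z||a|+\tfrac\ell2(\ell^2+4+D)|a|^2 .\end{aligned}$$
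The last expression is nonnegative provided that $Y^2\le(3\ell^2-D)(\ell^2+4+D)$. This condition is equivalent to
$$|D+2-\ell^2+iY|\le2\ell^2+2 .$$
By (10), the left side is at most $4+|2-\ell^2-\mu|$. This in turn is at most $\ell^2+3\le2\ell^2+2$. ∎

### 4.3. Two applications

**Corollary 4.3.** *For a regular configuration with $s^2\le3$, $\rho$ is a discrete embedding.*

*Proof.* Put $d=2\cos\alpha$, so that $d\ge1$. By (3), the right side of (8) is $2d^2$. If $u'=v_{jk}$, the left side is at most $|\langle u,e_j\rangle|+|\langle u,e_k\rangle|\le2d$. ∎

*Proof of Theorem A.* Every angular invariant satisfies $4\cos^2\alpha_{ijk}\ge3/2$. So the right side of (8) is at least $3$. If $u$ and $u'$ are equal or adjacent, the left side is at most $2$.

Otherwise we may take $v=v_{12}$, $u=v_{32}$ and $u'=v_{41}$. Scale the polar vectors so that
$$\langle e_1,e_2\rangle=-1,\qquad\langle e_k,e_1\rangle=-e^{i\beta_k},\qquad\langle e_k,e_2\rangle=-e^{-i\beta_k}\qquad(k=3,4),$$
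where $\beta_k=-\alpha_{12k}$. Then
$$\langle u,u'\rangle=\langle e_3,e_4\rangle-2\cos(\beta_3-\beta_4)-e^{-i(\beta_3+\beta_4)} .$$
With $t_k=\tan\beta_k$ and $t_k^2\le5/3$, we obtain
$$\frac{|\langle u,u'\rangle|}{\cos\beta_3\cos\beta_4}\le\sqrt{(1+t_3^2)(1+t_4^2)}+\big|3+t_3t_4-i(t_3+t_4)\big|\le\frac83+\frac{16}3=8 .$$
By (3), this is (8). Now apply Lemma 4.1. ∎

## 5. The discreteness proof: The critical interval

We return to the regular groups with $N=4$, in the notation of §3.2. Define $\alpha_*$ by $\tan^2\alpha_*=25/2$. In this section $\pi/3\le\alpha\le\alpha_*$.

### 5.1. The walls

To simplify the constants, put
$$Z=\frac{iz}{\sqrt3},\qquad W=\frac{iw}{\sqrt3},\qquad \delta=i\sqrt2,\qquad x=\frac{1+2\delta}3 .$$
Then $|x|=1$ and
$$\langle X,X\rangle=3|Z|^2+3|W|^2-2\operatorname{Re}(a\bar b).$$
Let $A_*=T(\lambda_*,\eta_*)$ be the element $A$ at the parameter $\alpha_*$. It fixes $a$ and $W$, and acts on the other coordinates by
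$$Z\mapsto Z+\frac{4\delta}9a,\qquad b\mapsto b-\frac{4\delta}3Z+\frac{16+40\delta}{27}a .$$
Let $R$ be complex conjugation of the coordinates $(a,b,Z,W)$. It preserves $\mathbf{CH}^3$ and commutes with $K$.

Define
$$f_0=b-W+\bar x(a-Z),\qquad f_1=-\bar xa-\frac\delta4(3Z+W),\qquad\Phi=\operatorname{Re}(f_1\bar f_0).$$
The functional $f_0$ is the Hermitian product with the null vector $(a,b,Z,W)=-(1,x,x/3,1/3)$. So it does not vanish on negative vectors. Substitution gives
$$f_0\circ A_*=b-W+x(a-Z),\qquad f_1\circ A_*=xa-\frac\delta4(3Z+W).$$
It follows that $f_0\circ A_*K=xf_0$ and $f_1\circ A_*K=x(f_0+f_1)$. This exhibits the Jordan block of the parabolic element $A_*K$. The same formulas give
$$\Phi\circ R=-\Phi\circ A_*,\qquad \Phi\circ A_*K=\Phi+|f_0|^2 .\tag{11}$$

We define three closed subsets of $\mathbf{CH}^3$:
$$U_+=\{\Phi\ge0\},\qquad U_-=\{\Phi\circ A_*\le0\},$$
$$U_0=\big\{\sqrt3\operatorname{Re}(e^{-i\psi}Z/a)\ge1\ \text{ for some }\psi\in[-\tfrac\pi6,\tfrac\pi6]\big\}.$$
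Let $U$ be their union. Note that $U$ does not depend on $\alpha$. The map $R$ preserves $U_0$ and, by (11), interchanges $U_+$ and $U_-$.

### 5.2. Three estimates

The following statements are proved in Section 6.

**Estimate 1.** *If $0\le2\lambda\le\sqrt3\,\eta\le4\lambda$, then $\Phi(T(\lambda,\eta)X)\ge\Phi(X)$ for every negative vector $X$.*

**Estimate 2.** $U_+\cap KU_+=\emptyset$.

**Estimate 3.** $U_+\cap KU_0=\emptyset$.

### 5.3. Ping-pong

**Lemma 5.1.** *Every nontrivial element of $H_1$ maps $\mathbf{CH}^3-U$ into $U$.*

*Proof.* Along the curve (5), for $\alpha\in[\pi/3,\alpha_*]$, both
$$\sqrt3\,\frac\eta\lambda=2\sqrt3\sin\alpha\qquad\text{and}\qquad\sqrt3\,\frac{d\eta}{d\lambda}=\sqrt3\Big(4\sin\alpha-\frac2{\sin\alpha}\Big)$$
lie in $[2,4]$. Also $\lambda\ge\lambda_*$. So Estimate 1 applies to $A$ and to $AA_*^{-1}$. It therefore applies to $A^kA_*^{-1}$ for all $k\ge1$. If $X\notin U$, we get
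$$\Phi(A^kX)\ge\Phi(A_*X)>0,\qquad\Phi(A_*A^{-k}X)\le\Phi(X)<0 .$$
Thus $A^kX\in U_+$ and $A^{-k}X\in U_-$.

By (6), each remaining element acts on the coordinate $\zeta=\sqrt3Z/a$ as $\zeta\mapsto2c-\zeta$, where
$$c=\sin\alpha+i(2k+1)\cos\alpha .$$
Take $\psi=\pm(\pi/2-\alpha)$, with the sign of $2k+1$. Then $|\psi|\le\pi/6$ and
$$\operatorname{Re}(e^{-i\psi}c)=\sin^2\alpha+|2k+1|\cos^2\alpha\ge1 .$$
If $X\notin U_0$ then $\operatorname{Re}(e^{-i\psi}\zeta)<1$. Hence $\operatorname{Re}(e^{-i\psi}(2c-\zeta))>1$, and the image of $X$ lies in $U_0$. ∎

**Lemma 5.2.** $U\cap KU=\emptyset$.

*Proof.* Up to the symmetries $R$ and $K$, there are four intersections to consider. Two are covered by Estimates 2 and 3.

A point of $U_0\cap KU_0$ would have $|z|\ge|a|$ and $|w|\ge|b|$. This gives $\langle X,X\rangle\ge0$, a contradiction.

By (11), a point of $U_+\cap KU_-$ would have $\Phi\ge0$ and $\Phi+|f_0|^2\le0$. This is impossible because $f_0\ne0$. ∎

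The sets $U$ and $KU$ are disjoint, closed and nonempty. Since $\mathbf{CH}^3$ is connected, the complement $\Omega$ of their union is a nonempty open set. By Lemma 5.1, the nontrivial elements of $H_2=KH_1K$ map the complement of $KU$ into $KU$.

By induction on length, every nonempty alternating product of nontrivial elements of $H_1$ and $H_2$ maps $\Omega$ into $U\cup KU$. So every nontrivial element of $\Gamma_4$ moves $\Omega$ off itself. Hence $\rho$ is a discrete embedding for $3\le s^2\le25/2$.

### 5.4. Proof of the Main Theorem

The word defining $g$ has infinite order in $\Gamma_N$. So $g$ is not elliptic when $\rho$ is a discrete embedding.

The case $N=3$ is the theorem of §1.1. For $N\ge5$, Lemma 3.1 gives $s^2\le3$, and Corollary 4.3 applies. For $N=4$, Corollary 4.3 and §5.3 cover $s^2\le25/2$, while Lemmas 3.2 and 3.3 cover $s^2>25/2$. ∎

## 6. Verifying the estimates

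### 6.1. Estimate 1

Let $M=T(\lambda_*/2,\eta_*/2)$. Since $M$ commutes with every $T(\lambda,\eta)$, we may replace $\Phi$ by $\Psi=\Phi\circ M$. We compute
$$f_0\circ M=b-W-\frac Z3+\frac5{27}a,\qquad f_1\circ M=\frac\delta{12}(8a-9Z-3W).$$
It suffices to show that $\Psi$ is nondecreasing, on negative vectors, along the flow $T(\sqrt3\,t,\kappa t)$ for each $\kappa\in[2,4]$. This flow satisfies
$$\dot a=\dot W=0,\qquad\dot Z=ia,\qquad\dot b=i(\kappa a-3Z).$$
Therefore
$$6\sqrt2\,\dot\Psi=(8\kappa-1)|a|^2-(3\kappa+8)\operatorname{Re}[\bar a(3Z+W)]+27|Z|^2+9\operatorname{Re}(Z\bar W)+9\operatorname{Re}(\bar ab).$$
The last three terms add up to
$$\tfrac72|3Z+W|^2+|3Z-2W|^2+6|W|^2-\tfrac92\langle X,X\rangle,$$
which is at least $\frac72|3Z+W|^2$. So $\dot\Psi\ge0$ provided that
$$(3\kappa+8)^2-14(8\kappa-1)\le0 .$$
The left side is convex in $\kappa$. It equals $-14$ at $\kappa=2$ and $-34$ at $\kappa=4$. ∎

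### 6.2. Estimate 2

The eigenspaces of $K$ are orthogonal. On vectors $(a,a,Z,Z)$ we have
$$f_0=(1+\bar x)(a-Z),\qquad f_1=-\bar xa-\delta Z,$$
$$\langle X,X\rangle-3\Phi(X)=2|a|^2+10|Z|^2-2\operatorname{Re}[(4-\delta)\bar aZ].$$
On vectors $(a,-a,Z,-Z)$ we have
$$f_0=(\bar x-1)(a-Z),\qquad f_1=-\bar xa-\tfrac12\delta Z,$$
$$\langle X,X\rangle-3\Phi(X)=4|a|^2+8|Z|^2-\operatorname{Re}[(4-\delta)\bar aZ].$$
Both forms are positive definite, because $|4-\delta|^2=18$.

Write a negative vector as a sum $X=X_++X_-$ of vectors in the two eigenspaces. Then
$$\Phi(X)+\Phi(KX)=2\Phi(X_+)+2\Phi(X_-)\le\tfrac23\langle X,X\rangle<0 .$$
So $X$ and $KX$ cannot both lie in $U_+$. ∎

### 6.3. Estimate 3

Let $X\in U_+$, scaled so that $b=1$. We must show that $\sqrt3\operatorname{Re}(e^{-i\psi}W)<1$ for $|\psi|\le\pi/6$.

Write $xf_0=a+P$ and $xf_1=-(a+Q)$. Then
$$P-Q=x-\frac\delta4(Z+3W),\qquad P+Q=x-\frac{8-\delta}4Z-\frac{8+7\delta}{12}W .$$
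Since $4\Phi=|P-Q|^2-|2a+P+Q|^2$ is nonnegative,
$$\operatorname{Re}(2a+P+Q)\le|P-Q|\le|P-Q|^2+\tfrac14 .$$
As $X$ is negative, $2\operatorname{Re}a>3|Z|^2+3|W|^2$. Substituting this and multiplying by $24$ gives
$$69|Z|^2-2\operatorname{Re}\big[\bar Z(9W+16+5\delta)\big]+45|W|^2+2\operatorname{Re}[(16-\delta)W]<22 .$$
The first two terms add up to at least $-|9W+16+5\delta|^2/69$. Simplifying, we get
$$126|W|^2+2\operatorname{Re}[(40-\delta)W]<76 .$$
Completing the square,
$$|126W+40+\delta|^2<11178<106^2 .$$
For $|\psi|\le\pi/6$ it follows that
$$126\operatorname{Re}(e^{-i\psi}W)<106-40\cos\psi-\sqrt2\sin\psi<107-20\sqrt3<42\sqrt3 .$$
The last step uses $107^2=11449<11532=3\cdot62^2$. This is the required bound. ∎

## 7. Irregular configurations

### 7.1. A two-parameter family

For $\alpha,\alpha'\in[0,\pi/2)$ define, in the coordinates $(a,b,z,w)$,
$$e_1=(0,1,e^{-i\alpha},0),\quad e_2=(0,1,-e^{i\alpha},0),\quad e_3=(1,0,0,e^{-i\alpha'}),\quad e_4=(1,0,0,-e^{i\alpha'}).$$
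This is an ideal configuration with $\alpha_{123}=\alpha_{124}=\alpha$ and $\alpha_{134}=\alpha_{234}=\alpha'$. The group $H_1$ is as in §3.2. The group $H_2=\langle I_3,I_4\rangle$ is the $K$-conjugate of the corresponding group at the parameter $\alpha'$.

**Lemma 7.1.** *If $\tan^2\alpha$ and $\tan^2\alpha'$ are both at most $25/2$, then $\rho$ is a discrete embedding.*

*Proof.* If $\alpha,\alpha'\ge\pi/3$, the argument of §5.3 applies unchanged, because $U$ is independent of the parameter. By symmetry we may now assume $\alpha'\le\pi/3$.

Let $V=\{|w|\ge|b|\}\subset\mathbf{CH}^3$. A nontrivial element of $H_2$ acts on $w/b$ as a translation of length at least $2$, or as a half-turn about a point of modulus at least $1$. So it maps the complement of $V$ into $V$.

The set $V$ is the union of the hyperplanes polar to $Kr(m)$ with $|m|\ge1$. Let $\gamma\in H_1$ be nontrivial. Then
$$\langle\gamma Kr(m),Kr(m')\rangle=1-\bar mm'c_\gamma,$$
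where $c_\gamma$ is the $b$-coordinate of $\gamma(1,0,0,0)$. For the reflections in (6), formula (1) gives $c_\gamma\ge2$. For the translations, $|c_\gamma|\ge|\tau|=8\cos\alpha\ge2$. So the inner product has modulus at least $1$. The two hyperplanes are distinct, since $\gamma Kr(m)$ has nonzero $z$-coordinate. Hence $\gamma V\cap V=\emptyset$.

The horoball $B=\{\langle X,X\rangle<-|a|^2\}$ is $H_1$-invariant and misses $V$. By induction, a reduced word outside the factor $H_1$ maps $B$ into $H_1V$, which is disjoint from $B$. The factor $H_1$ is itself discretely embedded, so $\rho$ is a discrete embedding. ∎

### 7.2. Proof of Theorem B

Take $\tan\alpha=5$ and $\tan\alpha'=1$ in the family above. Products of three distinct generators are loxodromic by the theorem of §1.1, since $25<125/3$.

Set $\tau=4(1+e^{2i\alpha})=(4+20i)/13$ and $\tau'=4(1+e^{2i\alpha'})=4+4i$. Up to conjugacy and inversion there are three products of four distinct generators. Their traces are
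$$\begin{aligned}\operatorname{tr}I_1I_2I_3I_4&=4+\tau\tau'=(-12+96i)/13,\\ \operatorname{tr}I_1I_2I_4I_3&=4+\tau\bar\tau'=(148+64i)/13,\\ \operatorname{tr}I_1I_3I_2I_4&=4+4\operatorname{Re}(\tau+\tau')=276/13 .\end{aligned}$$
All have modulus greater than $4$, so these elements are loxodromic.

On the other hand, with $A=I_1I_2$,
$$\langle Ae_3,e_4\rangle=i-\tau=-(4+7i)/13 .$$
This has squared modulus $5/13<1$. So the mirrors of $AI_3A^{-1}$ and $I_4$ meet, and the product of these two reflections is elliptic. It has $1$ as an eigenvalue, and its trace $20/13$ is not an algebraic integer. Hence it has infinite order in $\mathrm{PU}(3,1)$, and $\rho$ is indiscrete. ∎

## References

[G] W. M. Goldman, *Complex Hyperbolic Geometry*, Oxford Univ. Press, 1999.

[GP] W. M. Goldman and J. R. Parker, Complex hyperbolic ideal triangle groups, *J. reine angew. Math.* **425** (1992), 71–86.

[GoP1] K. Gongopadhyay and A. Pratoussevitch, Trapping regions and a short proof of the Goldman–Parker conjecture, arXiv:2611.34289.

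[GoP2] K. Gongopadhyay and A. Pratoussevitch, Schwartz's conjecture for $(n,\infty,\infty)$ complex hyperbolic triangle groups, arXiv:2612.22125.

[GoP3] K. Gongopadhyay and A. Pratoussevitch, Simple closed curves and discrete embeddings of ultra-parallel complex hyperbolic triangle groups, arXiv:2612.40358.

[LX] W. Liao and B. Xie, Discreteness of the complex hyperbolic ultra-parallel triangle groups, arXiv:2504.04407.

[M] J. Ma, Complexification of an infinite volume Coxeter tetrahedron, preprint, 2023.

[PWX] J. R. Parker, J. Wang and B. Xie, Complex hyperbolic $(3,3,n)$ triangle groups, *Pacific J. Math.* **280** (2016), 433–453.

[S1] R. E. Schwartz, Ideal triangle groups, dented tori, and numerical analysis, *Ann. of Math.* **153** (2001), 533–598.

[S2] R. E. Schwartz, A better proof of the Goldman–Parker conjecture, *Geom. Topol.* **9** (2005), 1539–1601.

[S3] R. E. Schwartz, Complex hyperbolic triangle groups, *Proc. Internat. Congress of Mathematicians* (Beijing, 2002), Vol. II, 339–349.
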